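\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Pathwise McKean--Vlasov theory with Sobolev interactions]
{Pathwise McKean--Vlasov theory with Sobolev interactions: the sharp exponents}
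\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coghi, Deuschel, Friz and Maurelli proved that, for a Lipschitz drift and any
additive noise, the law of a McKean--Vlasov process is a Lipschitz function of
the law of its inputs, and they deduced the mean field limit. We extend this
theory to rough interaction kernels with bounded divergence. If the initial
positions have bounded conditional densities, their inequality for the particle
system holds with high probability for every $H^1$ kernel, in every dimension and
without independence or exchangeability. The previous condition was $W^{1,q}$
with $q>d$. For i.i.d.\ initial positions with a regular density, $L^2$ kernels
suffice, again with arbitrary noise. Both conditions are optimal for time
dependent kernels: the mean field limit can fail in $W^{1,q}$, $q<2$, for a
bounded density, and in every Sobolev space that does not embed into
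$L^2_{\rm loc}$ for a smooth density.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. The subject of this paper is the McKean--Vlasov equation
\begin{equation}\label{mv}
dX_t=\big[b(t,X_t,\Law(X_t))+\big(K_t*\Law(X_t)\big)(X_t)\big]dt+dW_t,
\qquad X_0=\zeta,
\end{equation}
together with the system of $N$ particles
\begin{equation}\label{ps}
dX^i_t=\Big[b(t,X^i_t,L^N(X^{(N)}_t))+\frac1N\sum_{j\ne i}K_t(X^i_t-X^j_t)\Big]dt
+dW^i_t,\qquad X^i_0=\zeta^i .
\end{equation}
Here $\Law$ denotes the law and $L^N(x^{(N)})=\frac1N\sum_i\delta_{x^i}$ the
empirical measure. The drift $b$ is Lipschitz, the kernel $K$ is rough, and the
noises are random continuous paths with arbitrary law. They may vanish, so no
regularizing effect is available.

For $K=0$, the main theorem of Coghi, Deuschel, Friz and Maurelli
\cite[Theorem 7]{CDFM} states that \eqref{mv} is well posed and that the map
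$\Psi:\Law(\zeta,W)\mapsto\Law(X)$ is Lipschitz for the Wasserstein distance
$\W_p$. Following Tanaka \cite{Ta}, they regard \eqref{ps} as an instance of
\eqref{mv} on the probability space $\{1,\dots,N\}$ and obtain
\begin{equation}\label{cdfm}
\W_p\big(L^N(X^{(N)}),\Psi(\nu)\big)\le C\,\W_p\big(L^N(\zeta^{(N)},W^{(N)}),\nu\big).
\end{equation}
We ask how rough $K$ may be. The theory of DiPerna--Lions and Ambrosio
\cite{DL,Am} suggests that $K\in W^{1,1}$ or $BV$, with bounded divergence, should
be enough. We shall see that this is right for equation \eqref{mv} and wrong for
the mean field limit.

{\bf Arbitrary noise:} The closest earlier work is by Galeati, Harang and Mayorcas
\cite{GHM}. They treat Osgood, monotone and locally Lipschitz drifts. For Sobolev
kernels they prove well-posedness and the mean field limit when
$K\in L^1_tW^{1,q}$ with $q>d$, the divergence is bounded, and the initial density
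is in $L^r$ with $1/r+1/q<1$ \cite[Theorem 1.1]{GHM}. Such kernels are continuous.
Rougher kernels are allowed for particular regularizing noises, see for example
\cite{GLM}.

{\bf Zero or Brownian noise:} Jabin and Wang \cite{JW} treat bounded kernels by
relative entropy. Bresch, Duerinckx and Jabin \cite{BDJ} reach $L^2$ kernels by
duality, and go further for odd kernels that are singular at the origin. Both
works need exchangeable particles and a limit density with a derivative.
Duerinckx and Jabin \cite{DJ} go below $L^2$ for second order systems and expect
no such gain for deterministic first order systems. For power-like singularities
at the origin we refer to \cite{CCH,HS,NS}.

\subsection*{Main ideas}
Write $|K(x)-K(y)|\le|x-y|(C+g(x)+g(y))$, where $g$ is a maximal function of $DK$,
as in Crippa--De Lellis \cite{CDL}. Then \eqref{cdfm} holds with a constant
governed by $\max_i\frac1N\sum_{j\ne i}g(X^i-X^j)$. As long as the time integral of
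this quantity is bounded, the flow is bi-Lipschitz in the maximum norm. This
bounds the joint density of any $\log N$ relative positions, and for $g\in L^2$
these density bounds control the maximum in turn.

For $K\in L^2$ we follow the likelihood ratio between the particle system and a
product law along each trajectory, and stop when it becomes large. Its
logarithmic derivative is, up to a small term, a degenerate $U$-statistic. The
kernel of this statistic also appears in \cite{JW,BDJ}.

In the counterexamples, the relative position of two particles serves as a
register. A small kernel first makes this register extremely precise. The pair
then locates and carries all the other particles, one at a time. The cycle of
measuring, acting and undoing the measurement is borrowed from reversible
computation \cite{Be}, and the first stage is inspired by algorithmic cooling
\cite{SV}.

\subsection*{Main results}
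All kernels below have bounded divergence, and their norms are integrable in time.

\begin{theorem*}[see Theorems \ref{thm:main} and \ref{thm:H1}]
If $K\in BV$, then \eqref{mv} is well posed, and $\Psi$ is Lipschitz in $\W_p$, on
the inputs for which $\zeta$ has density at most $M$ given $W$. Suppose that
$K\in H^1$, that each $\zeta^i$ has density at most $M$ given all the other inputs,
and that the empirical measure of the inputs converges to $\nu$. Then, with
probability tending to one,
\[
\W_p\big(L^N(X^{(N)}),\Psi(\nu)\big)\le
C\big[\W_p\big(L^N(\zeta^{(N)},W^{(N)}),\nu\big)+N^{-1/2}\big].
\]
\end{theorem*}

\begin{theorem*}[see Theorems \ref{thm:reg} and \ref{thm:L2}]
Let $b=0$ and $K\in L^2$. Let the $\zeta^i$ be i.i.d.\ with a regular density and
independent of the noises, which are otherwise arbitrary. Then the same inequality
holds with an error $O_\PP(N^{-1/\max(2,p)})$, for short times in general and for
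all times if also $K\in BV$.
\end{theorem*}

The second result covers, for instance, the Oseen kernel in $\R^3$ with any noise
and for all times. The case of zero or Brownian noise is due to \cite{BDJ}.

\begin{theorem*}[see Theorem \ref{thm:sharp}]
Consider all divergence-free $K\in L^\infty_tW^{m,q}$ and i.i.d.\ initial positions.
For $m=1$, the mean field limit holds for every bounded density if and only if
$q\ge2$. For $m\ge0$, it holds for every smooth compactly supported density, on the
time interval of Theorem \ref{thm:reg}, if and only if
$\frac1q-\frac md\le\frac12$. The counterexamples have no noise.
\end{theorem*}

For smooth densities the threshold is therefore $L^2$ among Lebesgue spaces and
$W^{1,2d/(d+2)}$ among first order Sobolev spaces. In particular $W^{1,1}$ is not
enough when $d\ge3$.

We point out the limits of these results. Unlike \cite{CDFM,GHM}, we need
randomness in the initial positions, and convergence holds in probability. The
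kernels of the counterexamples depend on time, are not odd, and are rough away
from the origin. They decide nothing about autonomous kernels such as the Coulomb
kernel. Theorem \ref{thm:main} uses known tools and is close to the well-posedness
criteria of \cite{GHM}. The main contributions are Theorems \ref{thm:H1},
\ref{thm:L2} and \ref{thm:sharp}.

\subsection*{Structure of the paper}
Section \ref{sec:main} contains the stability theorem and the particle
approximation for $H^1$ kernels. Section \ref{sec:L2} treats $L^2$ kernels, and
Section \ref{sec:sharp} the counterexamples. Two auxiliary lemmas are proved in the
appendices.

\subsection{Notation}
We write $C_T=C([0,T];\R^d)$, with the supremum norm, and $C_{T,0}$ for the paths
starting at $0$. Noises take values in $C_{T,0}$. We fix $p\in[1,\infty)$, and
$\mathcal P_p$ denotes the laws with finite $p$-th moment. We identify measures
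with their densities. The space of finite measures is $\mathcal M$, and
$\|f\|_*=\|f\|_{L^1}+\|f\|_{L^\infty}$. The set $\mathcal I_M$ consists of the laws
$\Law(\zeta,W)\in\mathcal P_p(\R^d\times C_{T,0})$ for which the conditional density
of $\zeta$ given $W$ is at most $M$. Constants $C$ may change from line to line and
do not depend on $N$.

The Hardy--Littlewood maximal operator $\mathsf M$ is bounded on $L^r$ for $r>1$.
The precise representative of $\psi\in W^{1,1}_{\rm loc}$ satisfies
\begin{equation}\label{haj}
|\psi(x)-\psi(y)|\le C_d|x-y|\big(\mathsf M|D\psi|(x)+\mathsf M|D\psi|(y)\big)
\end{equation}
whenever both maximal functions are finite, see \cite{Ha,CDL}.

\section{The main result}\label{sec:main}

\begin{assumption}\label{ass}
The functions $b$ and $K$ are Borel. There is a positive $\kappa\in L^1(0,T)$ such
that $|b(t,0,\delta_0)|$, $\|K_t\|_{L^1+L^\infty}$ and $\|\dv K_t\|_{L^\infty}$ are
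at most $\kappa_t$, and
\[
|b(t,x,\mu)-b(t,x',\mu')|\le\kappa_t\big(|x-x'|+\W_p(\mu,\mu')\big).
\]
\end{assumption}

In addition we shall impose some of the conditions
\[
{\rm(BV)}\ \|DK_t\|_{\mathcal M+L^\infty}\le\kappa_t,\qquad
{\rm(H1)}\ \|DK_t\|_{L^2+L^\infty}\le\kappa_t,\qquad
{\rm(L2)}\ \|K_t\|_{L^2+L^\infty}\le\kappa_t .
\]
Up to a constant factor in $\kappa$, (H1) implies the other two. The time change
$t\mapsto\int_0^t\kappa$ preserves the form of the equations. In the proofs of
Sections \ref{sec:main} and \ref{sec:L2} we may therefore assume $\kappa\equiv1$.

\subsection{Well-posedness and stability}

\begin{theorem}\label{thm:main}
Assume Assumption \ref{ass} and {\rm(BV)}. For every input with law
$\nu\in\mathcal I_M$, equation \eqref{mv} has a unique solution
$X\in L^p(\Omega;C_T)$ with $\sup_t\|\Law(X_t)\|_{L^\infty}<\infty$. Its law
$\Psi(\nu)$ depends only on $\nu$, and
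\[
\W_p(\Psi(\nu),\Psi(\tilde\nu))\le C\,\W_p(\nu,\tilde\nu),\qquad
\nu,\tilde\nu\in\mathcal I_M,
\]
where $C$ depends only on $d$, $p$, $M$ and $\int_0^T\kappa$.
\end{theorem}

When $K=0$ the proof does not use densities, and one recovers
\cite[Theorem 7]{CDFM}.

\begin{proof}
Put $M'=Me^{(d+1)T}$. We first prove a variant of Loeper's inequality \cite{Lo}: for
probability densities $\mu,\rho,\tilde\rho\le M'$,
\begin{equation}\label{loeper}
\|K_t*(\rho-\tilde\rho)\|_{L^p(\mu)}\le C\,\W_p(\rho,\tilde\rho).
\end{equation}
Let $\varphi$ be bounded with $\|\varphi\|_{L^{p'}(\mu)}\le1$, and set
$\psi(y)=\int\varphi(x)\cdot K_t(x-y)\mu(dx)$. The norms of $\varphi\mu$ in $L^1$ and
$L^{p'}$ are at most $C$. By (BV), $|D\psi|\le C+h$ with $\|h\|_{L^{p'}}\le C$. Let
$(Y,\tilde Y)$ be an optimal coupling of $\rho$ and $\tilde\rho$. Since $p'>1$,
\eqref{haj} and H\"older's inequality give
\[
|\E\psi(Y)-\E\psi(\tilde Y)|\le
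C\,\E\big[|Y-\tilde Y|\,(1+\mathsf Mh(Y)+\mathsf Mh(\tilde Y))\big]
\le C\,\W_p(\rho,\tilde\rho).
\]
This proves \eqref{loeper} by duality.

Let $X\in L^p(\Omega;C_T)$ have uniformly bounded marginal densities $\rho_t$. The
field $b(t,\cdot,\rho_t)+K_t*\rho_t$ is Lipschitz, and its divergence is bounded by
$d+1$. Let $Y=\Phi(X)$ solve the equation with this drift and input $(\zeta,W)$.
Conditioning on $W$ and changing variables gives $\Law(Y_t)\le M'$. Hence $\Phi$
preserves the closed set of processes with marginals at most $M'$, and every
solution in the class of the theorem lies in this set. For $X,\tilde X$ in this set
and inputs $(\zeta,W),(\tilde\zeta,\tilde W)$, \eqref{loeper} and Gronwall's lemma
give
\[
\Big\|\sup_{s\le t}|Y_s-\tilde Y_s|\Big\|_{L^p}\le
C\big\|\,|\zeta-\tilde\zeta|+\|W-\tilde W\|_\infty\big\|_{L^p}
+C\int_0^t\|X_s-\tilde X_s\|_{L^p}\,ds .
\]
For a fixed input, some iterate of $\Phi$ is thus a contraction. Applying the same
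estimate to the solutions for two optimally coupled inputs gives the Lipschitz
bound.
\end{proof}

\subsection{Particle approximation}

We drop the superscript $(N)$ when no confusion can arise. Let $B_t$ be the drift of
\eqref{ps}, a vector field on $\R^{Nd}$ with bounded divergence. We always assume
that $\zeta^{(N)}$ has a bounded conditional density $F_0(\cdot,W)$ given
$W=W^{(N)}$.

\begin{definition}\label{def:sol}
A solution of \eqref{ps} is a continuous process $X$, possibly on an extension of
the probability space, that satisfies \eqref{ps} in integral form before a random
time $\ex\in(0,T]\cup\{\infty\}$. We require that $|X_t|\to\infty$ as $t\uparrow\ex$
if $\ex\le T$, and that for all $t$ and all Borel $\varphi\ge0$
\begin{equation}\label{adm}
\E\Big[\one_{t<\ex}\,\varphi(X_t,W)\frac{J_t}{F_0(\zeta,W)}\Big]
\le\E\int\varphi(x,W)\,dx,\qquad J_t=\exp\int_0^t\dv B_s(X_s)\,ds .
\end{equation}
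\end{definition}

For smooth coefficients, \eqref{adm} follows from the change of variables formula.
The definition is modelled on the maximal regular flows of \cite{ACF}. Under (L2)
solutions exist, by Lemma \ref{lem:exist}. By \eqref{adm}, the law of $X_t$ on
$\{t<\ex\}$ has a bounded density. So a locally integrable function of $(t,x)$ is
a.s.\ integrable along $X$ on compact subintervals of $[0,\ex)$, and the choice of
its representative is irrelevant.

\begin{theorem}\label{thm:H1}
Assume Assumption \ref{ass} and {\rm(H1)}. Suppose that, for all $N$ and $i$, the
conditional density of $\zeta^i$ given $W^{(N)}$ and $(\zeta^j)_{j\ne i}$ is at most
$M$. Let $\nu\in\mathcal I_M$, possibly random, and suppose that
\[
\Delta_N:=\W_p\big(L^N(\zeta^{(N)},W^{(N)}),\nu\big)+N^{-1/2}\to0
\quad\text{in probability.}
\]
Then the solution of \eqref{ps} is pathwise unique, and
\[
\lim_{N\to\infty}\PP\Big(\ex=\infty\ \text{ and }\
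\W_p\big(L^N(X^{(N)}),\Psi(\nu)\big)\le C\Delta_N\Big)=1,
\]
where $C$ depends only on $d$, $p$, $M$ and $\int_0^T\kappa$.
\end{theorem}

A random $\nu$ accounts for common noise. We prepare the proof with three lemmas.

Let $g_t$ be a dimensional constant times the even part of
$\mathsf M(|DK_t|\one_{|DK_t|>2})$. By \eqref{haj}, for the precise representative of
$K_t$,
\begin{equation}\label{g}
\|g_t\|_{L^2}\le C,\qquad
|K_t(x)-K_t(y)|\le|x-y|\big(C+g_t(x)+g_t(y)\big),\qquad |K_t|\le C+g_t .
\end{equation}
The last bound follows by averaging the second over $y\in B(x,1)$. For $h:\R^d\to\R$
and $x\in\R^{Nd}$, set
\[
[h](x)=\max_i\frac1N\sum_{j\ne i}|h(x^i-x^j)|,\qquad h^>=h\,\one_{|h|>\sqrt N},
\]
\[
A_t=\int_0^t[g_s](X_s)\,ds,\qquad A'_t=\int_0^t[g^>_s](X_s)\,ds .
\]
Both $A$ and $A'$ are finite and continuous on $[0,\ex)$. By \eqref{g} and Gronwall's
lemma, $X$ stays bounded while $A$ does. Hence $A_t\uparrow\infty$ as $t\uparrow\ex$
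if $\ex\le T$. Let $\rho_t\le M'$ be the marginals of $\Psi(\nu)$.

\begin{lemma}\label{lem:ws}
For $t<\ex$, the distance $\W_p$ between the restrictions to $[0,t]$ of
$L^N(X^{(N)})$ and $\Psi(\nu)$ is at most $Ce^{2A_t}\Delta_N$.
\end{lemma}

\begin{proof}
Fix $\omega$. On an auxiliary probability space, let $I$ be uniform on
$\{1,\dots,N\}$, and let $(\bar\zeta,\bar W)$ have law $\nu$ and be optimally coupled
with $(\zeta^I,W^I)$. Let $\bar X$ be the corresponding solution of \eqref{mv}, and
put $\delta_s=|X^I_s-\bar X_s|$. Primes denote an independent copy. The interaction
terms of $X^I$ and $\bar X$ differ by at most
\[
\E'\big[\mathcal G_s(\delta_s+\delta'_s)\big]
+\E'\big[\one_{I=I'}|K_s(\bar X_s-\bar X'_s)|\big],
\]
where $\mathcal G_s=C+\one_{I\ne I'}\,g_s(X^I_s-X^{I'}_s)+g_s(\bar X_s-\bar X'_s)$.
The kernel $\mathcal G_s$ is symmetric and $\E'\mathcal G_s\le C+[g_s](X_s)$. By
Schur's test, the first term has $L^p$ norm at most
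$2(C+[g_s](X_s))\|\delta_s\|_{L^p}$. By Cauchy--Schwarz, the second is at most
$N^{-1/2}\||K_s|^2*\rho_s\|_\infty^{1/2}\le CN^{-1/2}$. The drift $b$ contributes at
most $2\|\delta_s\|_{L^p}$. Gronwall's lemma concludes.
\end{proof}

For $\Lambda,\epsilon>0$ define the event
$E_t=\{t<\ex,\ A_t\le\Lambda,\ A'_t\le\epsilon\}$, and let $k=\lceil\log N\rceil$.

\begin{lemma}\label{lem:marg}
For every $\Lambda$ there are $\epsilon,D>0$ such that the following holds for all
large $N$ and all $t$. If $|S|\le k$ and $i\notin S$, then the law of
$(X^i_t-X^j_t)_{j\in S}$ restricted to $E_t$ has density at most $D^{|S|}$.
\end{lemma}

\begin{proof}
Consider two trajectories $X,\tilde X$ on $[0,t]$ that satisfy the bounds defining
$E_t$. Suppose that they have the same noises, and the same initial positions
outside $S$. Put
\[
\delta^j=X^j-\tilde X^j,\qquad u=\max_j|\delta^j|,\qquad v=\max_{j\notin S}|\delta^j| .
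\]
Let $a_s=C+[g_s](X_s)+[g_s](\tilde X_s)$, so that
$\int_0^ta\le\Lambda':=CT+2\Lambda$. By \eqref{g}, $|\dot\delta^j|\le2au$ for all $j$.
Therefore
\begin{equation}\label{bilip}
e^{-2\Lambda'}u(0)\le u(s)\le e^{2\Lambda'}u(0),\qquad s\le t .
\end{equation}
For $j\notin S$ we separate the contribution of the particles in $S$ and use
$g\le\sqrt N+g^>$. This gives $|\dot\delta^j|\le2av+a'u$, where
\[
a'_s=(k/N)^{1/p}+\frac{k(C+2\sqrt N)}N+[g^>_s](X_s)+[g^>_s](\tilde X_s).
\]
For large $N$ we have $\int_0^ta'\le3\epsilon$. Since $v(0)=0$, it follows that
$v(t)\le3\epsilon e^{4\Lambda'}u(0)$. Choose $\epsilon=e^{-6\Lambda'}/6$. Then
$v(t)\le u(t)/2$ by \eqref{bilip}, and hence
\[
\max_{j\in S}|\delta^i_t-\delta^j_t|\ge\tfrac12u(t)\ge\tfrac12e^{-2\Lambda'}u(0).
\]

Now freeze $W$ and $(\zeta^j)_{j\notin S}$. We have shown that the map
$(\zeta^j)_{j\in S}\mapsto(X^i_t-X^j_t)_{j\in S}$, defined on the initial data that
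admit such a trajectory, has an inverse with Lipschitz constant $2e^{2\Lambda'}$ in
the norm $\max_j|x^j|$. The preimage of a Borel set $H$ thus has Lebesgue measure at
most $(2e^{2\Lambda'})^{d|S|}|H|$. These preimages are the sections of an analytic
set of inputs, so Fubini's theorem applies. By the chain rule for conditional
densities, $(\zeta^j)_{j\in S}$ has conditional density at most $M^{|S|}$. We may
take $D=M(2e^{2\Lambda'})^d$.
\end{proof}

\begin{lemma}\label{lem:max}
With this $\epsilon$, for large $N$ and all $h\in L^2$,
\[
\E\big[\one_{E_t}[h^>](X_t)\big]\le C_\Lambda\big(\|h^>\|_{L^2}+\|h^>\|_{L^2}^2\big),
\qquad \E\big[\one_{E_t}[h](X_t)\big]\le C_\Lambda\|h\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We may assume $h\ge0$. Bound the square of the maximum over $i$ by the sum of the
squares, and use Lemma \ref{lem:marg} with $|S|\le2$. Since
$\sqrt N\|h^>\|_{L^1}\le\|h^>\|_{L^2}^2$,
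\[
\E\big[\one_{E_t}[h^>](X_t)^2\big]\le D\|h^>\|_{L^2}^2+ND^2\|h^>\|_{L^1}^2
\le D\|h^>\|_{L^2}^2+D^2\|h^>\|_{L^2}^4 .
\]
This is the first bound.

For the second we may assume $\|h\|_{L^2}=1$. Then $h\le1+h_0+h^>$, where
$h_0=h\one_{1<h\le\sqrt N}$ satisfies $\|h_0\|_{L^1}\le1$. A set of $k$ elements has at
most $\binom knk^{k-n}$ partitions into $n$ blocks. Expanding the power and using
Lemma \ref{lem:marg},
\[
\E\Big[\one_{E_t}\Big(\frac1N\sum_{j\ne i}h_0(X^i_t-X^j_t)\Big)^k\Big]
\le\sum_{n=1}^k\binom kn\Big(\frac k{\sqrt N}\Big)^{k-n}D^n\le(D+1)^k .
\]
Summing over $i$ gives $\E[\one_{E_t}[h_0](X_t)]\le N^{1/k}(D+1)\le e(D+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H1}]
Pathwise uniqueness follows from \eqref{bilip} with $u(0)=0$.

Let $g^\eta_t$ be the mollification of $g_t$ at scale $\eta$. It is Lipschitz with a
constant $C_\eta$, and $\|g^\eta_t*\rho_t\|_\infty\le C_1$ with $C_1$ independent of
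$\eta$. Choose $\Lambda=C_1T+2$, and take $\epsilon$ from Lemma \ref{lem:marg}. On
$E_t$, Lemma \ref{lem:ws} gives
\[
[g_t](X_t)\le[g_t-g^\eta_t](X_t)+C_1+CC_\eta e^{2\Lambda}\Delta_N .
\]
Let $\tau$ be the supremum of the times $t\le T$ at which $E_t$ holds. If $E_T$
fails, then $A_\tau=\Lambda$ or $A'_\tau=\epsilon$, by continuity. So one of the
following three inequalities holds:
\[
TCC_\eta e^{2\Lambda}\Delta_N\ge1,\qquad
\int_0^T\one_{E_t}[g_t-g_t^\eta](X_t)\,dt\ge1,\qquad
\int_0^T\one_{E_t}[g^>_t](X_t)\,dt\ge\epsilon .
\]
The probability of the first tends to zero by assumption. So does that of the third,
by Lemma \ref{lem:max} and dominated convergence. Applying Lemma \ref{lem:max} to the
second,
\[
\limsup_{N\to\infty}\PP(E_T^c)\le C_\Lambda\int_0^T\|g_t-g^\eta_t\|_{L^2}\,dt .
\]
The right-hand side vanishes as $\eta\to0$. On $E_T$, Lemma \ref{lem:ws} gives the
claimed inequality.
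\end{proof}

\section{Square integrable kernels}\label{sec:L2}

In this section $b=0$, and $\zeta$ is independent of $W$. The density
$\rho_0\in\mathcal P_p(\R^d)$ of $\zeta$ is fixed, of class $C^1$, and satisfies
$D:=\|\rho_0\|_*+\|\nabla\rho_0\|_*<\infty$. We call a solution of \eqref{mv}
\emph{regular} if its marginals satisfy
$\sup_t(\|\rho_t\|_*+\|\nabla\rho_t\|_*)<\infty$.

\begin{theorem}\label{thm:reg}
Assume Assumption \ref{ass}, and either $\int_0^T\kappa\le1/(10D)$ or {\rm(BV)}. For
every noise law $\pi\in\mathcal P_1(C_{T,0})$, equation \eqref{mv} has a unique regular
solution. It has the form $X=S^\pi(\zeta,W)$, where
\begin{equation}\label{Slip}
\|S^\pi(x,w)-S^{\tilde\pi}(\tilde x,\tilde w)\|_\infty\le
C\big(|x-\tilde x|+\|w-\tilde w\|_\infty+\W_1(\pi,\tilde\pi)\big).
\end{equation}
In particular $\Psi(\rho_0\otimes\pi):=\Law(X)$ is a Lipschitz function of $\pi$ in
$\W_p$.
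\end{theorem}

\begin{proof}
Take $\lambda=1$ in the first case and $\lambda=T(1+e^TD)$ in the second. Let
$R_t=e^{\lambda+T}D\exp(e^{\lambda+T}Dt)$. Let $\mathcal S$ be the set of measurable
curves of probability densities with $\|\rho_t\|_*\le e^TD$ and
$\|\nabla\rho_t\|_*\le R_t$. It is complete for the norm $\sup_t\|\cdot\|_*$.

For $\rho\in\mathcal S$ put $u_t=K_t*\rho_t$. Both $u_t$ and $\dv u_t$ are $C^1$, with
gradients bounded by $R_t$, and $|\dv u_t|\le1$. In both cases
$\int_0^T\|\nabla u_t\|_\infty dt\le\lambda$; in the first this holds because
$TR_T\le1$. Let $\Phi^w_t$ be the flow of $dx=u_t(x)dt+dw_t$, and let
$f^w_t=(\Phi^w_t)_\#\rho_0$. Then $f^w_t(\Phi^w_tx)=\rho_0(x)/j_t(x)$ with
$j_t(x)=\exp\int_0^t\dv u_s(\Phi^w_sx)ds$. Differentiating,
\begin{equation}\label{grad}
j_t(x)\,|\nabla f^w_t|(\Phi^w_tx)\le
e^\lambda\Big(|\nabla\rho_0(x)|+\rho_0(x)\int_0^tR_s\,ds\Big).
\end{equation}
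It follows that $f^w\in\mathcal S$, and so $\int f^w\pi(dw)\in\mathcal S$.

The shifted density $\hat f_t=f^w_t(\cdot+w_t)$ solves
$\partial_t\hat f+\dv(v\hat f)=0$ with $v_t=u_t(\cdot+w_t)$. Mark with a tilde the
objects built from a second pair $(\tilde\rho,\tilde w)$. The difference of the
shifted densities solves the continuity equation with velocity $\tilde v$ and source
$-\dv((v-\tilde v)\hat f)$. The $\|\cdot\|_*$ norm of this source is at most
$C(\|\rho_t-\tilde\rho_t\|_*+\|w-\tilde w\|_\infty)$. By Duhamel's formula,
\[
\|f^w_t-\tilde f^{\tilde w}_t\|_*\le
C\|w-\tilde w\|_\infty+C\int_0^t\|\rho_s-\tilde\rho_s\|_*\,ds .
\]
Thus an iterate of $\rho\mapsto\int f^w\pi(dw)$ is a contraction of $\mathcal S$. The
same estimate, with a larger constant, applies to any two regular solutions and gives
uniqueness. Integrating it against an optimal coupling shows that the fixed points
satisfy $\sup_t\|\rho_t-\tilde\rho_t\|_*\le C\W_1(\pi,\tilde\pi)$. This bounds
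$\|u-\tilde u\|_\infty$, and \eqref{Slip} follows for $S^\pi(x,w)=\Phi^w_\cdot x$.
\end{proof}

\begin{theorem}\label{thm:L2}
In the setting of Theorem \ref{thm:reg}, assume also {\rm(L2)} and
$\int|\nabla\rho_0|^2/\rho_0<\infty$. For each $N$, let the $\zeta^i$ be i.i.d.\ with
density $\rho_0$ and independent of $W^{(N)}$, whose law is arbitrary. Put
$\pi^N=L^N(W^{(N)})$ and $Y^i=S^{\pi^N}(\zeta^i,W^i)$. Then any solutions of \eqref{ps}
satisfy, for all $\lambda\ge2$,
\begin{equation}\label{L2est}
\limsup_{N\to\infty}\PP\Big(\ex\le T\ \text{ or }\
\sum_{i=1}^N\|X^i-Y^i\|_\infty^2>\lambda\Big)\le\frac C{\log\lambda}.
\end{equation}
Consequently, for every $\pi\in\mathcal P_p(C_{T,0})$,
\[
\W_p\big(L^N(X^{(N)}),\Psi(\rho_0\otimes\pi)\big)\le
C\,\W_p\big(L^N(\zeta^{(N)},W^{(N)}),\rho_0\otimes\pi\big)
+O_\PP\big(N^{-1/\max(2,p)}\big).
\]
\end{theorem}

\begin{proof}
The last claim follows from \eqref{L2est} and \eqref{Slip}, so we prove \eqref{L2est}.

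\emph{Step 1: the likelihood ratio.}
Apply Theorem \ref{thm:reg} with noise law $\pi^N$, and write $f^i_t=f^{W^i}_t$. Then
$u_t=\frac1N\sum_jK_t*f^j_t$. Let $F_t=\bigotimes_if^i_t$, and let $\Q_t$ denote
integration against $\PP(dW)F_t(x)dx$. The estimates on $\Q_t$ below are proved
conditionally on $W$, with constants independent of $W$. Define $Z$ by
$e^{-Z_t}=J_tF_t(X_t)/F_0(\zeta)$. By \eqref{adm},
\begin{equation}\label{change}
\E\big[\one_{t<\ex}\,e^{-Z_t}\varphi(X_t,W)\big]\le\Q_t[\varphi],\qquad\varphi\ge0 .
\end{equation}
Fix an even integer $\Lambda\ge2$. Let $\tau=\inf\{t<\ex:Z_t\ge\Lambda\}$ and
$\sigma=\tau\wedge\ex$. Before $\sigma$, all the $f^i_t(X^i_t)$ are positive.
Suppressing $t$, put
\[
s^i=\nabla\log f^i,\qquad R^i=\frac1N\sum_{j\ne i}K(x^i-x^j)-u(x^i),\qquad
\psi_i(x,y)=\dv K(x-y)+K(x-y)\cdot s^i(x).
\]
The shifted densities $\hat f$ are Lipschitz in $t$ and have a jointly continuous
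gradient. The chain rule therefore gives
$\frac d{dt}\log f^i(X^i)=s^i(X^i)\cdot R^i-\dv u(X^i)$. Summing over $i$ and adding
$\frac d{dt}\log J$, we find $-\dot Z_t=(U+V)(X_t)$, where
\[
U=\frac1N\sum_{i\ne j}(\Pi_{ij}\psi_i)(x^i,x^j),\qquad
V=-\frac1N\sum_i\int\psi_i(x^i,y)f^i(y)\,dy .
\]
Here $\Pi_{ij}$ is the orthogonal projection in $L^2(f^i\otimes f^j)$ that centres each
of the two variables. We have used that $\int\psi_i(x,y)f^i(x)dx=0$ for every $y$, by
integration by parts.

\emph{Step 2: moments under $\Q_t$.}
By \eqref{grad}, $|s^i|\circ\Phi^{W^i}_t\le G:=C(1+|\nabla\log\rho_0|)$, and
$G\in L^2(\rho_0)$. Together with (L2), this gives a constant $\varsigma>0$ such that
$\|\psi_i\|_{L^2(f^i\otimes f^j)}\le\varsigma$ for all $i,j$. For $A\ge2$, let $\psi^A_i$
equal $\psi_i$ where $|K(x-y)|\le A$ and $|s^i(x)|\le A$, and zero elsewhere. Then
\[
\|\psi_i-\psi_i^A\|^2_{L^2(f^i\otimes f^j)}\le\omega_t(A)^2:=
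C\int_{G>A}G^2\rho_0+C\int_{|K_t|>A}|K_t|^2 .
\]
By dominated convergence, $\int_0^T\omega_t(A)dt\to0$ as $A\to\infty$. Define $U^A$ like
$U$, with $\psi_i^A$ in place of $\psi_i$. By orthogonality,
\[
\Q_t|U-U^A|^2\le2\omega_t(A)^2,\qquad\Q_t|V|^2\le\varsigma^2/N .
\]
Moreover, for even $k$,
\begin{equation}\label{mom}
\Q_t\big[(U^A)^k\big]\le(k\varsigma)^k+C_{k,A}/N .
\end{equation}
To see this, expand the power. A term vanishes unless each of its indices occurs at
least twice. There are $O(N^{k-1})$ terms with fewer than $k$ distinct indices, and
they are bounded in terms of $k$ and $A$. In the remaining terms each index occurs
exactly twice, and there are at most $(2k-1)!!\,N^k\le k^kN^k$ of them. Each of these
is a product of traces of products of at least two Hilbert--Schmidt operators, and so
is at most $\varsigma^k$.

\emph{Step 3: Gronwall's lemma.}
Let $y(t)=\E\int_0^{t\wedge\sigma}|\dot Z_s|ds$, which is finite by \eqref{change}. Put
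$a=2e\varsigma$. On $\{t<\sigma\}$, let $k\le\Lambda$ be the least even integer with
$k\ge\max(2,Z_t)$. We use the inequality $|U^A|\le ak+ak(U^A/ak)^k$. By \eqref{change}
and \eqref{mom},
\begin{align*}
\E\big[\one_{t<\sigma}|U^A(X_t)|\big]
&\le a\,\E\big[\one_{t<\sigma}(2+Z_t^+)\big]
+\sum_{k=2,4,\dots,\Lambda}ak\,e^k\,\frac{\Q_t[(U^A)^k]}{(ak)^k}\\
&\le a\big(4+y(t)\big)+C_{\Lambda,A}/N .
\end{align*}
The term $U-U^A+V$ contributes at most $e^\Lambda(2\omega_t(A)+\varsigma N^{-1/2})$.
Apply Gronwall's lemma, let $N\to\infty$, and then let $A\to\infty$. We obtain
$\limsup_Ny(T)\le4aTe^{aT}$, a bound independent of $\Lambda$. Hence
$\limsup_N\PP(\tau\le T)\le C/\Lambda$.

\emph{Step 4: trajectories.}
By independence, $\Q_t|R^i|^2\le C/N$. Since $u$ is Lipschitz, \eqref{change} gives
\[
\E\sum_i\sup_{t<\sigma\wedge T}|X^i_t-Y^i_t|^2
\le C\sum_i\int_0^T\E\big[\one_{t<\sigma}|R^i_t|^2\big]dt\le Ce^\Lambda .
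\]
In particular $X$ is bounded before $\sigma$, so $\ex=\infty$ a.s.\ on
$\{\tau=\infty\}$. The left-hand side of \eqref{L2est} is thus at most
$C/\Lambda+Ce^\Lambda/\lambda$. Choose $\Lambda$ close to $\frac12\log\lambda$.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

Here $T=1$ and $b=0$, there is no noise, and the $\zeta^i$ are i.i.d.\ with density
$\rho_0$. We write $e_1,\dots,e_d$ for the standard basis and put $a=10e_2$.

\begin{theorem}\label{thm:sharp}
Let $m\ge0$ be an integer and $q\ge1$. Assume one of the following:
\[
{\rm(a)}\ \ m=1\text{ and }q<2;\qquad\qquad{\rm(b)}\ \ \frac1q-\frac md>\frac12 .
\]
Then there are a density $\rho_0$, a divergence-free $K\in L^\infty(0,1;W^{m,q})$ of
arbitrarily small norm, and integers $N_j\to\infty$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item In case {\rm(a)}, $\rho_0$ is bounded and has all moments, and Theorem
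\ref{thm:main} applies. In case {\rm(b)}, $\rho_0\in C_c^\infty$ and Theorem
\ref{thm:reg} applies. Call $\bar X$ the resulting solution of \eqref{mv}.
\item For every $N$, system \eqref{ps} a.s.\ has a unique classical solution.
\item $\PP(\bar X_1\in B(a,4))=0$, whereas
\[
\liminf_{j\to\infty}\PP\Big(L^{N_j}(X_1^{(N_j)})\big(B(a,3)\big)\ge\tfrac12\Big)>0 .
\]
\end{enumerate}
\end{theorem}

If $\frac1q-\frac md\le\frac12$, then $W^{m,q}\subset L^2+L^\infty$. Nonnegative
functions in $C_c^\infty$ have finite Fisher information. So Theorems \ref{thm:H1},
\ref{thm:L2} and \ref{thm:sharp} give the two equivalences stated in the introduction.

\subsection{Programs}

A \emph{step} is a divergence-free field in $C_c^\infty(\R^d)$, either fixed or
translated at constant speed, used as the kernel for one unit of time. Its \emph{cost}
is its $W^{m,q}$ norm. A \emph{program} is a finite sequence of steps, and its cost is
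the sum of their costs. By rescaling time in each step, a program of cost $c$ can be
run on any interval $I$ with $\|K_t\|_{W^{m,q}}\le c/|I|$.

Put $\beta=d/q-m>0$. A \emph{shear} is a field $g(x\cdot e)e'$ with $e,e'$ orthonormal.
Let $0<s\le20$ and $0<\theta\le1$. Suppose that $\chi$ is supported in $B(0,s)$, that
$|\nabla^j\chi|\le C(\theta s)^{-j}$ for $j\le m+1$, and that
$|g^{(j)}|\le A(\theta s)^{-j}$ on $[-s,s]$ for $j\le m$. With
$G(x)=\int_0^{x\cdot e}g$, the field
$\partial_e(\chi G)e'-\partial_{e'}(\chi G)e$ is divergence-free. It vanishes outside
the support of $\chi$ and equals the shear where $\chi\equiv1$. By Leibniz's rule,
\begin{equation}\label{cost}
\text{its cost is at most }\ CA\,\theta^{-m-1}s^\beta .
\end{equation}
Constant fields, linear fields with zero diagonal, and
$\mathsf H=\diag(1,-1,0,\dots,0)$ are sums of shears. All the kernels below are
localized in this way.

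We identify particles with their positions. Suppose that $P-Q$ is close to a point $h$,
which we call the \emph{address}. A kernel equal to $NV(x-h)$ near $h$ gives $P$ the
velocity $V(P-Q-h)$. If the kernel also equals $NV(-x-h)$ near $-h$, then $P$ and $Q$
move \emph{together}, and $P-Q$ is constant. In each step we shall check that no other
difference of positions lies in the support of the kernel. By uniqueness, the motion we
describe is then the solution of \eqref{ps}.

We now fix the parameters. For $0<\varepsilon<1/(4d)$, let
\[
\Lambda=N^\varepsilon,\qquad r=N^{-2/d}\Lambda^2,\qquad\ell=N^{-2/d}\Lambda^4 .
\]
In both cases $\beta+1>d/2$, and in case (b) even $\beta>d/2$. We can therefore choose
$\varepsilon$ so small that
\begin{equation}\label{budget}
N\ell^{\beta+1}\le N^{-\varepsilon},\qquad\text{and in case (b) also }\quad
N\ell^\beta\le N^{-\varepsilon}.
\end{equation}
Let $\sigma$ be a negative power of $N$ with
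$N^{3d+2m+4}\sigma^{\min(\beta,1)}\le1$. Fix an integer $k$, independent of $N$, with
$\Lambda^{-k}\le\sigma^2$.

The \emph{sites} are the origin and the points $100\cdot3^ne_1$, $n\ge0$. Differences of
ordered pairs of distinct sites are at least $100$ apart from each other and from $0$.
Hence the first coordinate of an address determines the two sites it concerns. Choose
distinct nonzero sites $c_l,c'_l$ for $0\le l\le k$, and put $h_l=c_l-c'_l$.

\begin{definition}
A configuration of $N$ particles is \emph{prepared} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item Each particle lies in $B(0,1)$ or within distance $2$ of a nonzero site. The
particles in $B(0,1)$ form the \emph{cloud}, and their first coordinates are more than
$2N^{-3}$ apart.
\item Let $\A_l$ and $\A'_l$ be the sets of particles at the sites $c_l$ and $c'_l$.
Differences within any one of these sets lie within distance $r$ of $\ell\Z^d$.
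\item For each $l$ there is a pair $(P_l,P'_l)\in\A_l\times\A'_l$ whose \emph{register}
$z_l=P_l-P'_l-h_l$ satisfies $|z_l|\le r$. All other pairs in $\A_l\times\A'_l$ have
their difference at distance at least $\ell/2$ from $h_l$.
\end{enumerate}
\end{definition}

\subsection{Moving the cloud}

\begin{proposition}\label{prop:move}
As $N\to\infty$, there is a random program of cost $o(1)$ with the following property.
For every prepared configuration, with probability $1-o(1)$ uniformly in the
configuration, it translates the whole cloud by $a$ and moves every other particle by
at most $101$. All its addresses concern one of the sites $c_l,c'_l$.
\end{proposition}

\begin{proof}
\emph{Step 1: an amplifier.}
The matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)
=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$
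has an eigenvalue $\mu\in(0,1)$. Choose $n=O(\log N)$ with $N\mu^n\Lambda^k\le N^{-3}$.
Put $\theta=(\log N)^{-2}$ and $R=\theta\ell$. Let $\phi$ be smooth and $1$-periodic,
with $\phi(y)=y$ on $[\theta,1-\theta]$ and $|\phi^{(j)}|\le C\theta^{-j}$ for $j\le m$.

Given a unit vector $e$, choose orthonormal $v,v'$ such that $e$ has, in the basis
$(v,v')$ of their span, the coordinates of an eigenvector for $\mu$. Let $\Xi$ be the
composition of $2n$ maps that are alternately of the form
\[
z\mapsto z+R\,\phi(z\cdot v/R+\vartheta)\,v',\qquad
z\mapsto z+R\,\phi(z\cdot v'/R+\vartheta)\,v .
\]
Each map has its own independent phase $\vartheta$, uniform on $[0,1]$. For fixed $z$
and $|t|\le\theta R$, we claim that
\begin{equation}\label{amp}
\Xi(z+te)=\Xi(z)+\mu^nte\qquad\text{with probability }1-O(n\theta).
\end{equation}
Indeed, as long as the difference of the two points has evolved linearly, its length is
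at most $2\theta R$. With conditional probability $1-O(\theta)$, the two points then lie
in the same affine piece of the next map. This proves \eqref{amp}, and $n\theta\to0$.

Each of the $2n$ maps is the time-one map of a shear. We apply $\Xi$ or $\Xi^{-1}$ to
$z_l$ by moving $P_l$, with the shears localized to $B(h_l,\ell/4)$ and unchanged on
$B(h_l,\ell/8)$. The particle moves by $O(nR)=o(\ell)$. By \eqref{cost} and
\eqref{budget}, the cost is at most $(\log N)^CN\ell^{\beta+1}=o(1)$. Throughout Steps
1--3 every particle stays within $o(\ell)$ of its initial position. By (P3), no other
pair enters $B(h_l,\ell/4)$.

\emph{Step 2: adding one register to another.}
Let $l\ne l'$ and $|\lambda|\le\Lambda^k$, and suppose that
$|\lambda z_{l'}|\le2r\Lambda=2\ell/\Lambda$. Let $e\ne e'$ be standard basis vectors,
and put $\alpha=N\mu^n\lambda$, so that $|\alpha|\le N^{-3}$. Perform the following.
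\begin{enumerate}[label=(\roman*)]
\item Apply $\Xi$, with new phases, to $z_l$.
\item Use the kernel $\alpha((x-c_l+c_{l'})\cdot e')e$ on $B(c_l-c_{l'},10)$, cut off at
radius $20$. It moves each $Q\in\A_l$ by
$\frac\alpha N\sum_{Q'\in\A_{l'}}((Q-Q'-c_l+c_{l'})\cdot e')e=O(N^{-3})$, and moves
nothing else.
\item Move $P_{l'}$ and $P'_{l'}$ together by $(z_{l'}\cdot e)e'$, with the same cutoff
as in Step 1, at the addresses $\pm h_{l'}$.
\item Use the negative of the kernel in (ii), and then the negative of the kernel in
(iii).
\item Apply $\Xi^{-1}$ to $z_l$.
\end{enumerate}
The net effect of (ii)--(iv) is to translate all of $\A_l$ by
$\frac\alpha N(z_{l'}\cdot e)e=\mu^n\lambda(z_{l'}\cdot e)e$. By \eqref{amp}, with
probability $1-o(1)$ the whole sequence adds exactly $\lambda(z_{l'}\cdot e)e$ to $z_l$.
Repeating this for $e=e_1,\dots,e_d$ replaces $z_l$ by $z_l+\lambda z_{l'}$. The other
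registers are unchanged, and the cost is $o(1)$.

\emph{Step 3: making $z_0$ small.}
For $l=1,\dots,k$ in turn, add $\Lambda^lz_0$ to $z_l$, and then add $-\Lambda^{-l}z_l$
to $z_0$. The new value of $z_0$ is $-\Lambda^{-l}$ times the old value of $z_l$, so its
length is at most $r\Lambda^{-l}$. By induction, the size conditions of Step 2 hold each
time. At the end $|z_0|\le\sigma^2$.

\emph{Step 4: isolating the pair.}
Write $P=P_0$, $P'=P'_0$ and $z=z_0$. Move $P$ and $P'$ together, first by
$\frac\ell2e_1$ and then by $100e_2$. We use constant fields on $B(\pm h_0,\sigma)$, cut
off at radius $2\sigma$, at cost $O(N\sigma^\beta)=o(1)$. By (P2) and (P3), the other
particles of $\A_0$ and $\A'_0$ are initially displaced from $P$ and $P'$, respectively,
by points within $o(\ell)$ of $\ell\Z^d\setminus\{0\}$. The path of the translation stays
at distance at least $\ell/2$ from this set. So no other pair is affected.

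\emph{Step 5: carrying the cloud.}
Take a uniformly shifted grid of cubes of side $N^{-3}$. With probability $1-O(1/N)$,
for every cloud particle $Q$, each coordinate of $P-Q$ is at distance at least $N^{-5}$
from the corresponding coordinates of all faces and centres of cubes. By (P1), each cube
contains at most one of the points $P-Q$. Note that $\sigma\le N^{-10}$. Let $\mathsf J$
be the cyclic permutation of the coordinates. Both $\mathsf J$ and $\mathsf J^{-1}$ have
zero diagonal.

We run through the $O(N^{3d})$ cubes that meet $B(c_0+100e_2,4)$. They contain all the
points $P-Q$. For the cube with centre $y$, perform the following.
\begin{enumerate}[label=(\roman*)]
\item If $P-Q=y+w$ lies in the cube, move $P$ and $Q$ together by $\sigma\mathsf Jw$. The
kernel is cut off within distance $N^{-5}$ of the faces of the cube.
\item Move $P$ and $P'$ together by $-\mathsf J^{-1}z/\sigma$. The kernel is linear on
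$B(\pm h_0,\sigma)$ and is cut off at radius $2\sigma$.
\item For $t\in[0,1]$, use the kernel $Na$ on $B(-y+ta,\sigma)$, cut off at radius
$2\sigma$.
\item Use the negative of the kernel in (ii).
\item Use the negative of the kernel in (i), with $y$ replaced by $y-a$.
\end{enumerate}
Suppose the cube is occupied by $Q$. After (i) the register is $z+\sigma\mathsf Jw$, of
length at most $\sigma$. After (ii) we have $P-Q=y-\mathsf J^{-1}z/\sigma$, which lies in
$B(y,\sigma)$. So (iii) translates $Q$ by $a$. After (iv) we have $P-Q=y-a+w$, and (v)
cancels the displacements made in (i). The net effect is that $Q$ has moved by exactly
$a$, while $P$ and $P'$ are back in place. If the cube is empty, then (i), (iii) and (v)
do nothing, and (iv) cancels (ii).

It remains to exclude other pairs. In (i) and (v), $P$ moves by less than $\sigma$, so no
point $P-Q'$ crosses a face. The particles already carried occupy the translates by $-a$
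of earlier cubes, and the two families of cubes are disjoint. In (iii), for any other
cloud particle $Q'$, the first coordinate of $Q'-P+y$ has modulus greater than $2\sigma$.
For an occupied cube this follows from (P1), and for an empty cube from the choice of the
grid. Particles of $\A_0\setminus\{P\}$ and $\A'_0\setminus\{P'\}$ are excluded by their
second coordinates, except for pairs among themselves, which are excluded by (P3).

By \eqref{cost}, each cube costs $O(N^{2m+3}\sigma+N\sigma^\beta)$. The total cost of
this step is $O(1/N)$.
\end{proof}

\subsection{Preparing the configuration}

For a bounded density, the separation of first coordinates in (P1) holds with probability
$1-O(1/N)$. We now obtain the remaining conditions.

\emph{Case} (a). Let $U'$ be the union of $B(0,1)$ and of a set lying within distance $2$
of finitely many nonzero sites, all different from the $c_l,c'_l$. Suppose that
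$|U'|\le2|B(0,1)|$. Define
\begin{equation}\label{U}
U^N=\bigcup_{c\in\{c_l,c'_l:\,l\le k\}}\ \bigcup_{y\in\ell\Z^d\cap B(0,1)}B(c+y,r/2).
\end{equation}
Its volume is of order $\Lambda^{-2d}$, and so tends to zero. Let the $\zeta^i$ be uniform
on $U'\cup U^N$. Then (P2) holds, and all differences of pairs in $\A_l\times\A'_l$ lie
within distance $r$ of $h_l+\ell\Z^d$. Since $\ell^{-d}r^{2d}=N^{-2}$,
\[
N^2\,\PP\big(\zeta^1-\zeta^2\in B(h_l,r)\big)\to c_d/|U'|^2,\qquad c_d>0 .
\]
Moreover $Nr^d\to0$. By Lemma \ref{lem:poisson}, for large $N$ each ball $B(h_l,r)$
contains exactly one difference with probability bounded below by a positive constant
depending only on $d$ and $k$. On this event (P3) holds.

\emph{Case} (b). Fix $\rho_0\in C_c^\infty$ with $\{\rho_0>0\}=B(0,1)$. Here the pairs
must first be taken out of the cloud.

\begin{lemma}\label{lem:prep}
Let $\eta>0$ be small. As $N\to\infty$, there is a program of cost at most $C\eta+o(1)$,
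whose kernels vanish on $B(0,2-3\eta)$, that produces a prepared configuration with
probability at least $e^{-(k+1)2^d}-o(1)$. It moves only $2k+2$ particles.
\end{lemma}

\begin{proof}
Choose distinct $\eta_l\in(\eta,2\eta)$ and put $\hat h_l=(2-\eta_l)e_1$. The density of
$\zeta^1-\zeta^2$ is continuous and positive at $\hat h_l$. So there are constants
$\gamma_l$ such that the boxes
\[
\Gamma_l=\gamma_lN^{-2/d}\diag\big((\log N)^{-1},\log N,1,\dots,1\big)[-1,1]^d
\]
satisfy $N^2\PP(\zeta^1-\zeta^2\in\hat h_l+\Gamma_l)\to1$. Apply Lemma \ref{lem:poisson}
to the sets $\hat h_l+\Gamma_l$ and $\hat h_l+(2\Gamma_l\setminus\Gamma_l)$. With
probability tending to $e^{-(k+1)2^d}$, for each $l$ exactly one ordered pair
$(P_l,P'_l)$ has its difference in $\hat h_l+2\Gamma_l$, and this difference lies in
$\hat h_l+\Gamma_l$.

Consider the event that some third particle $Q$ has $P_l-Q$ or $P'_l-Q$ in one of the
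tubes $\pm\hat h_{l'}+2\Gamma_{l'}+\R e_2$. By a union bound over triples, its probability
is $O(N^{1-2(d-1)/d}/\log N)=o(1)$. We discard this event. For $l=0,\dots,k$ in turn,
perform the following.
\begin{enumerate}[label=(\roman*)]
\item Move the pair together by $100e_2$, with a kernel that is constant on
$\pm\hat h_l+\Gamma_l$ and supported in $\pm\hat h_l+2\Gamma_l$. By the above, no other
pair is affected.
\item Use the kernel $\frac{2\eta N}{N-2l-2}\mathsf H(x-100e_2)$ on $B(100e_2,10)$, cut off
at radius $20$. Only the pair moves. Both of its particles solve
$\dot x=2\eta\mathsf H(x-100e_2-\bar x)$, where $\bar x$ is the barycentre of the remaining
cloud. They move by $O(\eta)$, and their difference ends within distance $r$ of
$\tilde h_l=e^{2\eta}\hat h_l$. Note that $|\tilde h_l|>2$.
\item Move $P_l$ alone, using a constant field on a travelling ball of radius $r$, cut off
at radius $2r$. The centre of the ball follows the polygonal path through $\tilde h_l$,
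$\tilde h_l+20e_2$, $h_l+20e_2$ and $h_l$.
\item Move the pair together by $c'_l$ and then by $-100e_2$, using constant fields on
$B(\pm h_l,r)$, cut off at radius $2r$.
\end{enumerate}
We check that (iii) and (iv) affect no other pair. Differences within the cloud lie in
$B(0,2)$. The remaining differences among the resting particles lie within distance $4$ of
nonzero differences of sites other than $\pm h_l$. Differences between a resting particle
and the current pair have second coordinate of modulus at least $90$, except during the
last translation, when their first coordinates exclude them.

Step (ii) costs $C\eta$. By \eqref{cost} and \eqref{budget}, the other steps cost at most
$C_\eta(\log N)^CN\ell^\beta=o(1)$. At the end $\A_l=\{P_l\}$ and $\A'_l=\{P'_l\}$, so the
configuration is prepared.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Fix a small $\epsilon_0>0$. For $j=1,2,\dots$ we choose an integer $N_j$ and a program for
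$N_j$ particles, of cost at most $\epsilon_02^{-j}$. We run this program on
$(2^{-j},2^{1-j}]$. This defines $K$, with $\sup_t\|K_t\|_{W^{m,q}}\le\epsilon_0$.

In case (a), the $j$-th program is that of Proposition \ref{prop:move}, with new sites
farther out than all the earlier ones. The density $\rho_0$ is uniform on
$B(0,1)\cup\bigcup_jU_j$, where $U_j$ is the set \eqref{U} for $N=N_j$. We let $N_j$ grow
so fast that $\rho_0$ has all moments, that $B(0,1)$ has mass at least $3/4$, and that with
probability at least $1/2$ none of $N_j$ sample points lies in $\bigcup_{j'>j}U_{j'}$.
Conditionally on this event, the sample is uniform on $B(0,1)\cup U_1\cup\dots\cup U_j$.
The programs with index $j'>j$ then do nothing, because their sites are empty.

In case (b), the $j$-th program is that of Lemma \ref{lem:prep}, with $\eta=\eta^{(j)}$,
followed by that of Proposition \ref{prop:move}. We choose $\eta^{(j)}\downarrow0$, each
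after $N_{j-1}$ and before $N_j$. We take $\eta^{(j+1)}$ so small that $N_j$ sample points
have diameter less than $2-3\eta^{(j+1)}$, except with probability $1/j$. Again the programs
with index $j'>j$ then do nothing.

In both cases we fix the random phases and grid shifts by Fubini's theorem. We obtain
$c>0$ such that, for all large $j$, the following event has probability at least $c$: the
$N_j$-particle system is at rest until time $2^{-j}$, and the $j$-th program then
translates its cloud by $a$.

For every $N$ and almost every initial configuration, $K_t$ vanishes near all the
differences of positions when $t$ is small. Away from $t=0$ it is bounded and Lipschitz in
$x$. This proves (ii). It also shows that the solution preserves volume, as Definition
\ref{def:sol} requires. Claim (i) holds when $\epsilon_0$ is small.

We turn to (iii). Let $\tilde\rho$ be $\rho_0$ in case (b), and the uniform density on
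$B(0,1)\cup U_1\cup\dots\cup U_{j-1}$ in case (a). Let $\tilde\rho^a$ be obtained from
$\tilde\rho$ by translating its part in $B(0,1)$ by $a$. By the law of large numbers, on
the above event and up to a probability $o(1)$, the empirical measure at time $2^{1-j}$ is
within $o(1)$ of $\tilde\rho^a$ in $\W_1$. Here $o(1)$ refers to $N_j\to\infty$ with $j$
fixed.

On $(2^{1-j},1]$ the kernel is Lipschitz, vanishes at the origin, and was fixed before
$N_j$. By the Lipschitz theory \eqref{cdfm}, the empirical measure at time $1$ is within
$o(1)$ of the law at time $1$ of the solution of \eqref{mv} started from $\tilde\rho^a$ at
time $2^{1-j}$. Since $\dv K=0$, the densities $\rho_t$ of this solution are bounded by a
constant independent of $j$. Its speed is therefore at most
$\|K_t\|_{L^q}\|\rho_t\|_{L^{q'}}\le C\epsilon_0<1$, and at time $1$ it gives mass at least
$3/4$ to $B(a,2)$. If $N_j$ is chosen large enough, the empirical measure thus gives mass
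at least $1/2$ to $B(a,3)$ with probability at least $c/2$.

The same bound on the speed shows that $\bar X_1$ lies within distance $3$ of a site. Hence
$\bar X_1\notin B(a,4)$, and the proof is complete. \qed

\appendix

\section{Existence for the particle system}

\begin{lemma}\label{lem:exist}
Under Assumption \ref{ass} and {\rm(L2)}, system \eqref{ps} has a solution in the sense of
Definition \ref{def:sol}.
\end{lemma}

\begin{proof}
Take $\kappa\equiv1$ and fix $N$, on which constants may now depend. Let $B^\epsilon$ be the
spatial mollification of $B$, and let $X^\epsilon$ solve the corresponding equation. Then
$X^\epsilon$ satisfies \eqref{adm} with $B^\epsilon$ in place of $B$. In particular, given
$W$, the density of $X^\epsilon_t$ is at most $C$, uniformly in $\epsilon$.

The map $\Theta(z)=e^{-|z|^2}(1,z)$, with $\Theta(\infty)=0$, embeds the one-point
compactification of $\R^{Nd}$ into $\R^{Nd+1}$. For $Y^\epsilon=X^\epsilon-W$ and every
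$R$, the density bound gives
\[
\sup_\epsilon\E\Big[\one_{\|W\|_\infty\le R}
\int_0^T|\partial_t\Theta(Y^\epsilon_t)|^2dt\Big]<\infty .
\]
So the $Y^\epsilon$ are tight as paths in the compactification. By Skorokhod's theorem we
may assume that $(\zeta,W,F_0(\zeta,W),Y^\epsilon)$ converges a.s.\ along a subsequence.
Call $Y$ the limit of $Y^\epsilon$, let $X=Y+W$, and let $\ex$ be the first time at which
$Y=\infty$. The law of $X_t$ on $\R^{Nd}$ has density at most $C$.

Suppose that $h^\epsilon\to h$ in $L^1([0,T]\times\R^{Nd})$, and set $h(t,\infty)=0$.
Approximating $h$ by functions in $C_c$ and using the density bounds, we get
$\E\int_0^T|h^\epsilon(t,X^\epsilon_t)-h(t,X_t)|dt\to0$. Apply this to spatial cutoffs of
$B^\epsilon$ and $\dv B^\epsilon$. It follows that $X$ solves \eqref{ps} before $\ex$, and
that the Jacobians converge to $J_t$ in probability on $\{t<\ex\}$. Fatou's lemma gives
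\eqref{adm} for continuous $\varphi\ge0$, and hence for all Borel $\varphi\ge0$.
\end{proof}

\section{A Poisson limit}

The following lemma is classical, see \cite{SB}.

\begin{lemma}\label{lem:poisson}
For each $N$, let $\zeta^1,\dots,\zeta^N$ be i.i.d., and let $D_1,\dots,D_n$ be Borel sets
such that the $2n$ sets $\pm D_l$ are disjoint. The law and the sets may depend on $N$.
Suppose that
\[
N^2\PP(\zeta^1-\zeta^2\in D_l)\to\lambda_l,\qquad
\delta_N:=N\max_l\sup_x\PP(\zeta^1-x\in\pm D_l)\to0 .
\]
Then the numbers of ordered pairs with difference in $D_l$, $1\le l\le n$, converge in law
to independent Poisson variables with means $\lambda_l$.
\end{lemma}

\begin{proof}
A joint factorial moment of orders $k_1,\dots,k_n$ is a sum over families of distinct
ordered pairs, which we regard as graphs. No two edges can join the same two vertices.
Families of disjoint edges contribute $\prod_l\lambda_l^{k_l}+o(1)$. Integrating along a
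spanning tree shows that a connected component with $v\ge3$ vertices contributes a factor
$O(\delta_N^{v-2})$. The factorial moments therefore converge to those of the Poisson laws.
\end{proof}

\end{document}
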